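\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the completeness of Casimirs\\ in 2D hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov and Khesin showed that generalized enstrophies and circulations separate the Morse-type coadjoint orbits of the group of area-preserving diffeomorphisms of a closed surface. We give an elementary and self-contained proof of this theorem. The symplectic normal forms behind the earlier proofs are replaced by one estimate for a scalar linear ODE. We also recover the full classification of simple Morse functions and of coadjoint orbits by Reeb graphs.
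\end{abstract}

\tableofcontents

\section{Introduction}

Arnold's method for proving stability of a steady two-dimensional flow compares its energy with the energies of all isovorticed flows \cite{Arn,AK}. This raises the question of how to recognize that two flows are isovorticed, that is, lie on one coadjoint orbit of the group of area-preserving diffeomorphisms. For generic flows on a closed surface the answer was given by Izosimov and Khesin \cite{IK,IKsteady}, on the basis of their classification of orbits with Mousavi \cite{IKM}. The purpose of this paper is to prove their theorem by a short direct argument.

Recall that the velocity $u$ of an ideal fluid on a Riemannian surface $M$ with area form $\omega$ obeys the \emph{Euler equation}
$$
\partial_t u+\nabla_u u=-\nabla p,\qquad \operatorname{div}u=0 .
$$
The fluid transports the vorticity $F=\dd u^\flat/\omega$, where $u^\flat$ is the 1-form dual to $u$. Hence the enstrophies $\int_M F^i\omega$ are conserved. They do not distinguish between different components of a level set of $F$, and a complete list of invariants has to be finer.

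\begin{example}
Let $F$ be the height function on an upright torus. Collapsing each connected component of each level set to a point, one gets the \emph{Reeb graph} $\Gamma_F$, which here has four vertices and four edges. It inherits a function from $F$ and a measure from $\omega$. Over each edge $e$ lies a cylinder $M_e$, and the \emph{generalized enstrophies}
$$
m_{i,e}(F)=\int_{M_e}F^i\,\omega,\qquad i=0,1,2,\dots,
$$
are conserved separately. So are the circulations of $u$ over the loops of the two figure-eight levels.
\end{example}

The following two theorems say that for a simple Morse vorticity there are no further invariants. The first is from \cite{IKM}, and the second is the main result of \cite{IK}.

\medskip\noindent
{\bf Theorem A (= Theorems \ref{thm:functions} and \ref{thm:bijection}(i)).}
{\it Simple Morse functions on a closed connected symplectic surface, taken modulo symplectomorphisms, correspond bijectively to the measured Reeb graphs compatible with the surface.}

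\medskip\noindent
{\bf Theorem B (= Corollary \ref{cor:main}).}
{\it Two flows with simple Morse vorticities lie on the same coadjoint orbit if and only if, under some identification of their directed Reeb graphs, they have the same generalized enstrophies and the same circulations over the cycles in singular levels. In particular, these quantities are a complete set of Casimirs near any Morse-type orbit.}

\begin{remark}
The difficulty in both theorems is smoothness at the saddles. The proof in \cite{IKM} relies on the classification of Morse fibrations by Dufour, Molino and Toulet \cite{DMT}. A second proof, which also covers surfaces with boundary, is due to I.~Kirillov \cite{Kir}. Both start from the Morse--Darboux normal form of Colin de Verdi\`ere and Vey \cite{CV} for the pair $(F,\omega)$. At a saddle this form is obtained by solving a cohomological equation in formal series and then removing a flat remainder, cf.\ \cite{GS,MV}. It is unique only modulo flat functions, and one still has to pass from the saddle to the whole figure eight. The more recent local results of \cite{KM,MaV} proceed by normalizing the area form to arbitrarily high order.

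We argue in the opposite direction. Away from the saddle point the cohomological equation is solved by integration along trajectories. We then show that \emph{the singularity of this solution is removable}, because all its derivatives are bounded (Lemma \ref{lem:key}). As a result, the proof of Theorem B involves no symplectic normal form, no order-by-order normalization, no flat remainders and no asymptotics of periods. Besides calculus it uses the ordinary Morse lemma, the Weierstrass approximation theorem, and Borel's lemma in one variable (any sequence of reals is the sequence of derivatives at $0$ of a smooth function on $\R$).

The other ingredients are known, and we reprove them. Lemma \ref{lem:shift}(i) is the explicit substitute for Moser's path method from \cite{BGK}, see also \cite[Lemma 2.1]{KM}. Gluing along cylinders and correcting a coset by a motion along levels follow \cite{DMT,IKM} in substance, and the passage from moments to measures is from \cite{IK}. Differentiating a cohomological equation in hyperbolic directions is a familiar device of Liv\v sic theory \cite{LMM}. What we have not found in the literature is Lemma \ref{lem:key} and its use in Proposition \ref{prop:solve}.
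\end{remark}

The proof of Theorem B occupies Sections \ref{sec:setting}--\ref{sec:casimirs}. Section \ref{sec:realization}, on which it does not depend, determines which graphs occur and so completes Theorem A. Throughout, smooth means $C^\infty$.

\section{The hydrodynamical setting}\label{sec:setting}

\subsection{Cosets, vorticity and Casimirs}

Let $(M,\omega)$ be a closed connected symplectic surface and $\SDiff(M)$ its group of symplectomorphisms. The smooth dual of the Lie algebra of this group is $\Omega^1(M)/\dd\Omega^0(M)$, and the coadjoint action is the pullback of cosets, $[\alpha]\mapsto[\Phi^*\alpha]$. \emph{Casimirs} are the invariants of this action. A velocity field $u$ corresponds to the coset $[u^\flat]$, which stays on one orbit under the Euler evolution \cite{AK}. The \emph{vorticity} of $[\alpha]$ is $F=\dd\alpha/\omega$, and its \emph{circulation} over a closed curve is the integral of $\alpha$ over that curve.

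\begin{definition}
A \emph{level} of $F$ is a connected component of a set $\{F=c\}$. A Morse function is \emph{simple} if no level contains two critical points. A coset, or its orbit, is of \emph{Morse type} if the vorticity is a simple Morse function.
\end{definition}

\subsection{Shifts along the levels of vorticity}

Let $X$ be the Hamiltonian field of $F$, defined by $i_X\omega=-\dd F$, and let $\sigma^t$ be its flow. Given an open union of levels $U$ and a function $h\in C^\infty(U)$, define the \emph{shift}
$$
S_h\colon U\to U,\qquad S_h(q)=\sigma^{h(q)}(q).
$$

\begin{lemma}\label{lem:shift}
{\rm (i)} One has $S_h^*\omega=(1+Xh)\,\omega$. If $1+Xh>0$, then $S_h$ is a diffeomorphism of $U$ preserving every level.

{\rm (ii)} If $U=M$ and $\dd\alpha=F\omega$, then $[S_h^*\alpha]=[\alpha-hF\,\dd F]$.
\end{lemma}

\begin{proof}
Regard the flow as a map $\sigma\colon U\times\R\to U$. Then $\sigma^*\omega=\omega+\dd F\wedge \dd t$. In case (ii) it follows that $\sigma^*\alpha-\alpha+tF\,\dd F$ is closed. This form restricts to zero on $M\times\{0\}$, so it is exact. Setting $t=h$ and using $\dd F\wedge\dd h=(Xh)\,\omega$ gives both formulas.

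If $1+Xh>0$, then $S_h$ is a local diffeomorphism. On the trajectory of $q$ it acts by $t\mapsto t+h(\sigma^tq)$. This map is increasing, has bounded displacement since levels are compact, and commutes with translation by any period. So $S_h$ is bijective on each trajectory.
\end{proof}

\section{Coadjoint orbits of area-preserving diffeomorphisms}

\subsection{Reeb graphs and periods}\label{sec:reeb}

Let $F$ be a simple Morse function. Its \emph{Reeb graph} $\Gamma_F$ is the space of its levels, the vertices being the singular ones. The function $F$ induces a function $f$ on $\Gamma_F$, and we direct the edges so that $f$ increases. With the pushforward $\mu$ of the area, $(\Gamma_F,f,\mu)$ is the \emph{measured Reeb graph} of $F$. We first describe $M$ over the edges and near the vertices.

\medskip\noindent{\bf Edges.}
Over an open edge $e$ from $v$ to $w$ lies a cylinder $M_e$ filled by closed trajectories of $X$. Let $T_e(c)$ be the period of the one on which $F=c$, and choose a point $q(c)$ on it depending smoothly on $c$. The map $(c,t)\mapsto\sigma^t(q(c))$ gives coordinates in which
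\begin{equation}\label{eq:cyl}
M_e=\{f(v)<c<f(w),\ \ t \bmod T_e(c)\},\qquad F=c,\qquad \omega=\dd c\wedge\dd t .
\end{equation}
Thus $\dd\mu=T_e(c)\,\dd c$ on $e$. An isomorphism of measured Reeb graphs is therefore a graph isomorphism that preserves $f$ and the periods.

\medskip\noindent{\bf Vertices.}
Near a vertex we subtract a constant from $F$ to make the critical value zero. At an extremum the level is a point, and it has a disk neighborhood $U$ with $F=\pm(x^2+y^2)$.

At a saddle, take Morse coordinates with $F=xy$ near a square $[-\delta,\delta]^2$. After exchanging $x$ and $y$ if necessary, $\omega=a\,\dd y\wedge\dd x$ with a smooth function $a>0$, and
$$
X=E/a,\qquad\text{where}\quad E=x\,\partial_x-y\,\partial_y .
$$
Outside the square the singular level has no critical points, so there it consists of two arcs leading from the points $(\pm\delta,0)$ to the points $(0,\pm\delta)$. The level is thus a figure eight, whose two \emph{loops} we orient by $X$. In local arguments we may assume that $(\delta,0)$ is joined to $(0,\delta)$: otherwise replace $(F,x,y)$ by $(-F,y,-x)$.

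For small $\eps$, the nearby levels with $|F|<\eps$ fill a neighborhood $U$ made of the cross
$$
K=\{|x|\le\delta,\ |y|\le\delta,\ |xy|<\eps\}
$$
and two strips, swept out by the trajectories going from the side $x=\pm\delta$ to the side $y=\pm\delta$. In terms of $c=F$ and the time $t$ since leaving $K$, the strips are $\{|c|<\eps,\ 0\le t\le\ell_\pm(c)\}$ with smooth $\ell_\pm>0$. For $c>0$ there are two levels in $U$, one meeting the first quadrant and one meeting the third. The corresponding edges are called \emph{branches}, and each of them is associated with one loop. For $c<0$ there is a single level, meeting the other two quadrants. Its edge is the \emph{trunk}.

\subsection{Antiderivatives along the flow}

The only estimate needed for Theorem B is the following one.

\begin{lemma}\label{lem:key}
Let $h$ be smooth in a neighborhood of $R=[-r,r]\times(0,r]$. Suppose that each partial derivative of $g=Eh$ is bounded on $R$, and each partial derivative of $h$ is bounded on the right side $\{r\}\times(0,r]$. Then each partial derivative of $h$ is bounded on $R$. (Derivatives of order zero are included.)
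\end{lemma}

\begin{proof}
Write $h_{ij}=\partial_x^i\partial_y^jh$, and similarly for $g$. Differentiating $xh_x-yh_y=g$ gives
$$
Eh_{ij}+(i-j)\,h_{ij}=g_{ij}.
$$
Let $i>j$. Every point of $R$ is reached from the compact top side $y=r$ by a trajectory $(x_0e^\tau,re^{-\tau})$, $\tau\ge0$, of $E$ running inside $R$. Along it $h_{ij}$ satisfies the damped equation $\dot z+(i-j)z=g_{ij}$, whence
$$
|h_{ij}|\le\max_{y=r}|h_{ij}|+\sup_R|g_{ij}| .
$$
For $i\le j$, boundedness follows by descending induction on $i$ from
\[
h_{ij}(x,y)=h_{ij}(r,y)-\int_x^r h_{i+1,j}(s,y)\,\dd s.\qedhere
\]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!12] (-0.7,0) rectangle (0.7,0.7);
\draw (-0.7,-0.7) rectangle (0.7,0.7);
\draw[thick] (0,0) -- (1.6,0) arc (-90:180:1.6) -- (0,0);
\draw[thick] (0,0) -- (-1.6,0) arc (90:360:1.6) -- (0,0);
\draw[thick,->] (1.2,0) -- (1.6,0);
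\draw[thick,->] (-1.2,0) -- (-1.6,0);
\draw[very thick,dashed] (0.7,-1.4) -- (0.7,1.4);
\draw[very thick,dashed] (-0.7,-1.4) -- (-0.7,1.4);
\node at (1.2,-1.1) {$I_+$};
\node at (-1.2,1.1) {$I_-$};
\node at (1.8,2) {branch};
\node at (-1.8,-2) {branch};
\node at (-2,2.2) {trunk};
\node at (2,-2.2) {trunk};
\end{tikzpicture}
\caption{A singular level, the transversals $I_\pm$, and the square $Q$ with its upper half $R$.}\label{fig:eight}
\end{figure}

\begin{proposition}\label{prop:solve}
Let $U$ be a neighborhood of a singular level as in Section \ref{sec:reeb}. Let $g\in C^\infty(U)$ satisfy $\oint g\,\dd t=0$ on every regular level in $U$, where $t$ is the time of $X$. Then, after shrinking $U$, the equation $Xh=g$ has a solution $h\in C^\infty(U)$.
\end{proposition}

\begin{proof}
At an extremum $X=\partial_\theta/a$, where $\theta$ is the polar angle and $a$ is smooth and nowhere zero. The equation reads $\partial_\theta h=ag$, and $ag$ has zero mean on each circle. With $z=x+iy$, integration by parts shows that the smooth function
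$$
h(z)=\frac1{2\pi}\int_0^{2\pi}s\cdot(ag)(e^{is}z)\,\dd s
$$
is a solution.

At a saddle $o$, choose $r$ with $2r<\delta$ and $2r^2<\eps$, and shrink $U$ to its part where $|F|<2r^2$. It contains the square $Q=[-r,r]^2$ and the transversals $I_\pm=\{\pm r\}\times(-2r,2r)$, see Figure \ref{fig:eight}. Let $W_\pm$ be the open set formed by the trajectories that meet $I_\pm$. It consists of the part of $U$ over the trunk, the part over one branch, and the corresponding loop without $o$. So $W_+\cup W_-=U\setminus\{o\}$, and $W_+\cap W_-$ is the part over the trunk. Put
$$
h_\pm(\sigma^tq)=\int_0^tg(\sigma^sq)\,\dd s,\qquad q\in I_\pm,\quad t\in\R.
$$
A trajectory meets $I_\pm$ in at most one point, since $F$ is injective on $I_\pm$, and the integral over a period vanishes. Hence $h_\pm$ is a well-defined solution on $W_\pm$. It is smooth because $(q,t)\mapsto\sigma^tq$ is a local diffeomorphism.

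The set $W_+$ contains both the upper half $R$ of $Q$ and the \emph{closed} right side of $Q$, and $Eh_+=ag$ there. By Lemma \ref{lem:key}, every derivative of $h_+$ is bounded on $R$. The symmetry $(x,y)\mapsto(-x,-y)$ preserves $E$, so the same holds for $h_-$ on the lower half $-R$.

Over the trunk, $h_+-h_-$ is constant on trajectories. Evaluating it on $I_-$, we get
$$
h_+-h_-=A(F),\qquad A(c)=h_+(-r,-c/r),\quad -2r^2<c<0 .
$$
All derivatives of $A$ are bounded as $c\to0$, so they all have limits. By Borel's lemma $A$ extends smoothly to $c\ge0$. Now set $h=h_+$ on $W_+$ and $h=h_-+A(F)$ on $W_-$. This is a smooth solution on $U\setminus\{o\}$. Each of its derivatives is bounded on $R\cup(-R)$, and by continuity on $Q\setminus\{o\}$. Consequently each derivative is Lipschitz on $Q\setminus\{o\}$ and has a limit at $o$. Thus $h$ extends smoothly to $U$.
\end{proof}

\subsection{Equivalence of functions}

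\begin{theorem}\label{thm:functions}
Let $F$ and $G$ be simple Morse functions on $M$. Every isomorphism $\phi\colon\Gamma_F\to\Gamma_G$ of measured Reeb graphs is induced by some $\Phi\in\SDiff(M)$ with $G\circ\Phi=F$.
\end{theorem}

\begin{proof}
\emph{Step 1: a smooth lift near a vertex $v$.} Take neighborhoods $U$ and $\tilde U$ of the levels $v$ and $\phi(v)$ as in Section \ref{sec:reeb}, of the same size. We construct an orientation-preserving diffeomorphism $\Psi\colon U\to\tilde U$ inducing $\phi$. At an extremum, identify positively oriented Morse charts.

At a saddle, identify the two crosses by their coordinates, after applying $(x,y)\mapsto(-x,-y)$ to one of them if this is needed to match the branches as $\phi$ prescribes. The charts also identify collars of the ends of each strip. There the map is $(c,t)\mapsto(c,\theta(c,t))$, with $\partial_t\theta>0$, $\theta(c,0)=0$ and $\theta(c,\ell(c))=\tilde\ell(c)$, where $\ell,\tilde\ell$ are the lengths of the two corresponding strips. To extend it over the strip, replace $\theta$ by
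$$
\int_0^t\big(\chi\,\partial_t\theta+k(c)(1-\chi)\big)\,\dd t .
$$
Here $0\le\chi\le1$ is a cutoff supported in the collars and equal to $1$ near the ends, and $k(c)$ is chosen to make the integral over $[0,\ell(c)]$ equal to $\tilde\ell(c)$. If the collars are thin, then $k>0$, and we obtain $\Psi$.

\smallskip
\emph{Step 2: a symplectic lift near $v$.} Write $\Psi^*\omega=(1+g)\,\omega$, where $1+g>0$. Then $\Psi$ takes $X/(1+g)$ to the Hamiltonian field of $G$. Since $\phi$ preserves periods, $\oint(1+g)\,\dd t=\oint\dd t$ on every regular level. Proposition \ref{prop:solve} gives a smooth $h$ with $Xh=g$ on a smaller $U$. By Lemma \ref{lem:shift}(i), $\Phi_v=\Psi\circ S_h^{-1}$ is a symplectomorphism inducing $\phi$ near $v$.

\smallskip
\emph{Step 3: gluing.} Let $e$ be an edge from $v$ to $w$. Use coordinates \eqref{eq:cyl} over $e$ and over $\phi(e)$; they have the same range. The maps $\Phi_v$ and $\Phi_w$ intertwine the Hamiltonian flows of $F$ and $G$, so near the two ends of the cylinder they have the form $(c,t)\mapsto(c,t+\kappa(c))$ with smooth real $\kappa$. Choose a smooth $\kappa$ on all of $(f(v),f(w))$ that agrees with these two functions near the endpoints. The same formula then defines a symplectomorphism between the whole cylinders. Doing this for every edge yields $\Phi$.
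\end{proof}

\subsection{Equivalence of cosets}

An isomorphism of directed Reeb graphs matches the branches at corresponding vertices. It therefore matches the loops of singular levels as well.

\begin{theorem}\label{thm:cosets}
Let $[\alpha]$ and $[\beta]$ be Morse-type cosets with vorticities $F$ and $G$. Suppose that some isomorphism $\Gamma_F\to\Gamma_G$ of measured Reeb graphs preserves the circulations over all loops. Then $[\alpha]$ and $[\beta]$ lie on the same coadjoint orbit.
\end{theorem}

\begin{proof}
Pulling $\beta$ back by the map from Theorem \ref{thm:functions}, we may assume that $G=F$ and that the closed form $\gamma=\beta-\alpha$ has zero integral over every loop. The union of a singular level $v$ with the adjacent open cylinders is a disk or a pair of pants, and it deformation retracts onto that level. So on this union $\gamma=\dd p_v$ for some function $p_v$.

If $e$ goes from $v$ to $w$, then $p_w-p_v$ is a constant $k_e$ on $M_e$. Choose a smooth function $\rho_e$ on $(f(v),f(w))$ that equals $0$ near $f(v)$, equals $k_e$ near $f(w)$, and is constant near $0$ if $0$ lies in this interval. The functions $p_v+\rho_e(F)$ on the cylinders $M_e$ fit together into a smooth function $p$ on $M$. Likewise, the functions $\rho_e'(F)/F$, extended by zero, fit together into a smooth function $h$ on $M$. By construction
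$$
\dd p=\gamma+hF\,\dd F,\qquad Xh=0 .
$$
By Lemma \ref{lem:shift}, $S_h\in\SDiff(M)$ and $[S_h^*\alpha]=[\alpha-hF\,\dd F]=[\alpha+\gamma]=[\beta]$.
\end{proof}

\section{Completeness of the Casimirs}\label{sec:casimirs}

\begin{corollary}\label{cor:main}
Morse-type cosets $[\alpha]$ and $[\beta]$ with vorticities $F$ and $G$ lie on the same coadjoint orbit of $\SDiff(M)$ if and only if there is an isomorphism of directed graphs $\phi\colon\Gamma_F\to\Gamma_G$ such that
\begin{itemize}
\item[\rm (i)] $m_{i,e}(F)=m_{i,\phi(e)}(G)$ for all edges $e$ and all $i\ge0$;
\item[\rm (ii)] $\alpha$ and $\beta$ have equal circulations over corresponding loops of singular levels.
\end{itemize}
For arbitrary simple Morse functions $F$ and $G$, the existence of $\phi$ satisfying {\rm (i)} is equivalent to their being related by a symplectomorphism.
\end{corollary}

\begin{proof}
A symplectomorphism $\Phi$ with $G\circ\Phi=F$ takes cylinders to cylinders and oriented loops to oriented loops. This gives necessity.

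Conversely, extend each $T_e$ by zero to an integrable, compactly supported function on $\R$. By \eqref{eq:cyl}, $m_{i,e}(F)=\int c^i\,T_e(c)\,\dd c$. So (i) says that $T_e-T_{\phi(e)}$ is orthogonal to all polynomials, and by the Weierstrass theorem it vanishes almost everywhere. Each of the two functions is positive and continuous on an open interval and zero elsewhere. Hence the intervals coincide, and so do the functions. Thus $\phi$ determines an isomorphism of measured Reeb graphs, and Theorems \ref{thm:functions} and \ref{thm:cosets} apply.
\end{proof}

A $C^2$-small perturbation of a simple Morse function does not change its directed Reeb graph $\Gamma$. So near a Morse-type orbit the quantities in (i) and (ii) are indexed by one graph $\Gamma$, up to its automorphisms, and the corollary says that they form a complete set of Casimirs there. This is the formulation given in \cite{IK}, and Theorem B is proved.

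\section{Complement: which graphs occur}\label{sec:realization}

\subsection{Log-smooth measures}

We recall the abstract objects of \cite{IKM,IK}. A \emph{Reeb graph} is a finite connected directed graph $\Gamma$ with a continuous function $f$ that increases strictly along the edges. Each vertex is either 1-valent, or 3-valent with two branches on one side of it and a trunk on the other.

A measure $\mu$ on $\Gamma$ is \emph{log-smooth} if it satisfies two conditions. First, its density $T=\dd\mu/\dd f$ is smooth and positive on the open edges and up to the 1-valent vertices. Second, at a 3-valent vertex $v$, with $c=f-f(v)$, the measure of a short segment starting at $v$ is $-\psi(c)\ln|c|+\eta_\pm(c)$ on the branches and $2\psi(c)\ln|c|-\eta_+(c)-\eta_-(c)$ on the trunk. Here $\psi,\eta_\pm$ are smooth near $0$ and $\psi(0)=0\ne\psi'(0)$.

The definition is unaffected by $f\mapsto-f$, so assume that the branches lie in $c>0$. Put $\lambda=\psi'$ and $s_\pm=\eta_\pm'-\psi/c$. Then the second condition is equivalent to the following form of the densities on the branches and on the trunk:
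\begin{equation}\label{eq:log}
T_\pm=-\lambda\ln|c|+s_\pm\quad(c>0),\qquad T_0=-2\lambda\ln|c|+s_++s_-\quad(c<0),
\end{equation}
where $\lambda,s_\pm$ are smooth near $0$, $\lambda(0)>0$, and there is no atom at $v$.

\begin{lemma}\label{lem:log}
The measure on the Reeb graph of a simple Morse function is log-smooth.
\end{lemma}

\begin{proof}
At an extremum with $\omega=a\,\dd x\wedge\dd y$, $a>0$, the period on the circle of radius $\rho$ is $\frac12\int_0^{2\pi}a(\rho e^{i\theta})\,\dd\theta$. This is a positive smooth even function of $\rho$. By Whitney's theorem \cite{Wh}, any smooth even function is a smooth function of $\rho^2$, which here equals $|c|$.

At a saddle we use the notation of Section \ref{sec:reeb}. Any smooth function on the square can be written as $b_0+xb_1(x)+yb_2(y)+xy\,b_3(x,y)$ with $b_0$ constant, and the two middle terms add up to $E(\int_0^xb_1-\int_0^yb_2)$. Since $E(xy)=0$, iteration gives, for every $N$,
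$$
a=P_N(xy)+Ew_N+(xy)^Na_N,\qquad P_N(c)=\sum_{k<N}\lambda_kc^k,
$$
with smooth $w_N,a_N$, with $\lambda_k$ independent of $N$, and with $\lambda_0=a(0,0)>0$. By Borel's lemma there is a smooth $\lambda$ with Taylor series $\sum\lambda_kc^k$.

The arcs $xy=c$ in $K$ are $\pm(ce^\tau/\delta,\ \delta e^{-\tau})$, $0\le\tau\le\ln(\delta^2/|c|)$, and $X$ traverses each in time $\int a\,\dd\tau$. Adding the times spent in the strips, we obtain \eqref{eq:log} with $s_\pm$ replaced by the smooth functions
$$
\ell_\pm(c)+2P_N(c)\ln\delta+w_N(\pm\delta,\pm c/\delta)-w_N(\pm c/\delta,\pm\delta),
$$
up to error terms $(\lambda-P_N)\ln|c|$ and $c^N\!\int a_N\,\dd\tau$. The errors remain $O(|c|^N\ln(1/|c|))$ after any number of applications of $c\,\dd/\dd c$, so their derivatives of order less than $N$ tend to zero. As $N$ is arbitrary, $s_\pm:=T_\pm+\lambda\ln|c|$ and $s_0:=T_0+2\lambda\ln|c|$ are smooth up to $c=0$ from their respective sides, and the Taylor series of $s_0$ is that of $s_++s_-$. Extend $s_+$ smoothly to $c<0$, and put $s_-=s_0-s_+$ there. This gives \eqref{eq:log}.
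\end{proof}

\subsection{Realization of graphs}

An abstract \emph{measured Reeb graph} is a Reeb graph with a log-smooth measure. It is \emph{compatible} with $M$ if its first Betti number $b_1(\Gamma)$ is the genus of $M$ and $\mu(\Gamma)=\int_M\omega$.

A \emph{circulation function} is a function $\mathfrak c$ on the open edges such that $\dd\mathfrak c=f\,\dd\mu$ and, at each vertex, the sum of its limits along incoming edges equals the sum along outgoing ones. By Stokes' formula, the circulations of a Morse-type coset $[\alpha]$ over the regular levels, oriented by $X$, form such a function $\mathfrak c_\alpha$.

\begin{theorem}\label{thm:bijection}
{\rm (i)} The map $F\mapsto\Gamma_F$ is a bijection from simple Morse functions modulo $\SDiff(M)$ to isomorphism classes of measured Reeb graphs compatible with $M$.

{\rm (ii)} The map $[\alpha]\mapsto(\Gamma_F,\mathfrak c_\alpha)$ is a bijection from Morse-type orbits to isomorphism classes of such graphs equipped with a circulation function.
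\end{theorem}

\begin{proof}
A Reeb graph with $n_1$ univalent and $n_3$ trivalent vertices has Euler characteristic $(n_1-n_3)/2$. A closed surface carrying a function with this graph has Euler characteristic $n_1-n_3$, so its genus is $b_1(\Gamma)$. Together with Lemma \ref{lem:log}, this shows that both maps are well defined. They are injective by Theorems \ref{thm:functions} and \ref{thm:cosets}, since the circulation over a loop is the limit of $\mathfrak c_\alpha$ along its branch.

Given a compatible graph, we build a surface over it. Over each edge take the cylinder \eqref{eq:cyl} with $T_e=\dd\mu/\dd f$. Near a 1-valent vertex $v$ take a small disk with $F=f(v)\pm(x^2+y^2)$ and area form $\pi^{-1}T(F)\,\dd x\wedge\dd y$. Near a 3-valent vertex normalized as in \eqref{eq:log}, take the cross $K$ with $c=xy$ and area form $\lambda(xy)\,\dd y\wedge\dd x$. Attach to it, along the flow, two strips with area form $\dd c\wedge\dd t$ and lengths
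$$
\ell_\pm(c)=s_\pm(c)-2\lambda(c)\ln\delta,
$$
which are positive for small $\delta$ and $\eps$. A passage through $K$ takes time $\lambda(c)\ln(\delta^2/|c|)$, so the periods are exactly \eqref{eq:log}. All vertex pieces thus have the prescribed periods, and coordinates \eqref{eq:cyl} glue them symplectically to the cylinders. The result is a closed connected symplectic surface with a simple Morse function realizing the graph. It has the genus and the area of $M$. By the classification of surfaces and Moser's theorem \cite{Mo} (positive area forms of equal total area on a closed connected oriented surface are diffeomorphic), it is symplectomorphic to $M$. This proves (i).

Now let $\mathfrak c$ be a circulation function on $\Gamma_F$. Summing its increments over all edges gives $\int_MF\omega=0$, so $F\omega=\dd\alpha$ for some $\alpha$. The difference $\mathfrak c-\mathfrak c_\alpha$ is a constant $z_e$ on each edge, and by the vertex condition $\sum z_e\,e$ is a real 1-cycle of $\Gamma_F$. Since levels are connected, closed paths in $\Gamma_F$ lift to closed curves in $M$, and so this cycle lifts to a real 1-cycle of $M$. With a suitable sign, its Poincar\'e dual closed form $\gamma$ has integral $z_e$ over the levels in $M_e$. Then $\mathfrak c_{\alpha+\gamma}=\mathfrak c$, which proves (ii).
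\end{proof}

\end{document}
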